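\documentclass{amsart}
\usepackage{amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conclusion*}{Conclusion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Orb}{\mathcal O}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\step}[2]{\medskip\noindent\textbf{(#1)} \emph{#2}\smallskip}

\begin{document}

\title{A Thompson--Glauberman transfer theorem for the prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to each finite $2$-group $S\neq1$ two nontrivial characteristic subgroups $W_1\le Z(S)$ and $W_2$. We prove that $C_G(W_1)$ and $N_G(W_2)$ together determine $S\cap O^2(G)$ for every finite group $G$ with Sylow $2$-subgroup $S$, up to a normal subgroup of $S$ which is a direct product of dihedral groups. This correction term is trivial unless $S$ has a self-centralizing characteristic subgroup which is a direct product of isomorphic nonabelian dihedral groups and an elementary abelian group. We obtain analogues for $p=2$ of Glauberman's transfer theorem and Thompson's normal complement theorem, with no hypothesis on the sections or the local subgroups of $G$. The exceptions are genuine, and one subgroup does not suffice. The main theorem holds for all saturated fusion systems on $S$.
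\end{abstract}
\maketitle

\section{Introduction}

All groups in this paper are finite. Let $S\in Syl_p(G)$ and $S\le H\le G$. The subgroup $H$ \emph{controls $p$-transfer} in $G$ if $S\cap G'=S\cap H'$. By Tate's theorem \cite{Ta}, this is equivalent to $S\cap O^p(G)=S\cap O^p(H)$. The theorems of Hall--Wielandt, Yoshida \cite{Y} and K{\i}zmaz \cite{K} show that $N_G(S)$ controls $p$-transfer under suitable hypotheses on $S$ or on Sylow intersections. Two classical results avoid such hypotheses by using characteristic subgroups of $S$.

\begin{theorem}[Thompson \cite{Th}]
Let $p$ be odd. If the centralizer of $Z(S)$ and the normalizer of the Thompson subgroup of $S$ are $p$-nilpotent, then so is $G$.
\end{theorem}

\begin{theorem}[Glauberman \cite{G1}; see also \cite{DGMP,Fl}]
Let $p\ge5$ and $S\ne1$. Then $S$ has a nontrivial characteristic subgroup, independent of $G$, whose normalizer controls $p$-transfer in $G$.
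\end{theorem}

Both statements fail for $p=2$ in $\Sym(4)$ and in $PSL_2(17)$. This gap is one motivation for the criteria at the prime $2$ in \cite{K}. The standard substitutes restrict $G$. Stellmacher \cite{St2} treats $\Sym(4)$-free groups, while Gomi \cite{Go} and Aschbacher \cite{As} treat groups and fusion systems of characteristic $2$-type. We put no condition on $G$. The obstruction turns out to be visible in $S$, as it is in Yoshida's theorem.

Write $d(P)$ for the largest order of an elementary abelian subgroup of a $2$-group $P$. We count the four-group among the dihedral groups, and we allow empty direct products.

\begin{definition}
A $2$-group $S$ is of \textbf{dihedral type} if it has a characteristic subgroup
$$\Delta=D_1\times\cdots\times D_k\times D_0,\qquad k\ge1,$$
such that $D_1,\dots,D_k$ are isomorphic nonabelian dihedral groups, $D_0$ is elementary abelian, $C_S(\Delta)\le\Delta$ and $d(\Delta)=d(S)$.
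\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Every $2$-group $S\ne1$ has nontrivial characteristic subgroups $W_1\le Z(S)$ and $W_2$ with the following property. Whenever $S\in Syl_2(G)$,
$$S\cap O^2(G)=\bigl(S\cap O^2(C_G(W_1))\bigr)\,\bigl(S\cap O^2(N_G(W_2))\bigr)\,D,$$
where $D\unlhd S$ is a direct product of dihedral groups. If $S$ is not of dihedral type, then $D=1$.
\end{theorem}

The next two corollaries are the analogues of the theorems of Glauberman and Thompson.

\begin{corollary}\label{focal}
Let $1\ne S\in Syl_2(G)$ and $S_0=(S\cap C_G(W_1)')(S\cap N_G(W_2)')$. Then $(S\cap G')/S_0$ is elementary abelian. If $S$ is not of dihedral type, then $S\cap G'=S_0$.
\end{corollary}

\begin{corollary}\label{comp}
Let $1\neq S\in Syl_2(G)$, and assume that $C_G(W_1)$ and $N_G(W_2)$ are $2$-nilpotent. Then a Sylow $2$-subgroup of $O^2(G)$ is a direct product of dihedral groups. If $S$ is not of dihedral type, then $G$ is $2$-nilpotent.
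\end{corollary}

\begin{remark}
Every group $\Delta$ of the shape in the definition is a genuine exception, even if all its nontrivial characteristic subgroups are used. Outside dihedral type, two subgroups cannot be replaced by one. See Proposition \ref{sharp}.
\end{remark}

We prove Theorem \ref{main} in the following more general form.

\begin{theorem}\label{fusion}
The subgroups $W_1,W_2$ can be chosen so that every saturated fusion system $\F$ on $S$ satisfies
$$\hyp(\F)=\hyp(C_\F(W_1))\,\hyp(N_\F(W_2))\,D(\F),$$
where $D(\F)\unlhd S$ is a direct product of dihedral groups, trivial unless $S$ is of dihedral type.
\end{theorem}

\begin{remark}
The proof uses the pushing-up theorems of Baumann, Niles and Glauberman--Niles, and results on failure of factorization modules. Through Theorem \ref{FF} it depends on the classification of finite simple groups. The choice of a maximal counterexample follows Thompson \cite{Th}, and step (4) is a version of Baumann's argument \cite{Ba2} (compare \cite{BHS,He}). Normal dihedral subgroups arising from essential subgroups appear in work of Andersen, Oliver and Ventura \cite{AOV}. The main new ingredient is the study of the \emph{special involutions} of Section 3. It carries the local obstruction to pushing up to the whole of $S$, without any assumption on components.
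\end{remark}

\section{Preliminaries}

For a $2$-group $P$, let $\A(P)$ be the set of elementary abelian subgroups of order $d(P)$. Put $J(P)=\gen{\A(P)}$ and $B(P)=C_P(\Omega Z(J(P)))$, where $\Omega=\Omega_1$. The group $\Omega Z(J(P))=\Omega Z(B(P))$ is the intersection of the members of $\A(P)$. We order the triples
$$m(P)=(d(P),|J(P)|,|B(P)|)$$
lexicographically.

\begin{lemma}\label{order}
Let $P\le P_1\le S$ be $2$-groups. Then $m(B(P))=m(P)\le m(P_1)$, with equality if and only if $B(P)=B(P_1)$. If $B(P)\ne B(S)$, then $m(N_S(B(P)))>m(P)$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
The first assertion follows from the definitions. If $m(N_S(B(P)))=m(P)$, then $B(P)$ is the subgroup $B(N_S(B(P)))$, which is characteristic in $N_S(B(P))$. This normalizer is therefore $S$, and $B(P)=B(S)$.
\end{proof}

A group $H$ is \emph{$2$-minimal} if a Sylow $2$-subgroup $T$ is not normal and lies in a unique maximal subgroup. The Frattini argument then gives
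\begin{equation}\label{frat}
O^2(H)\le K\quad\text{or}\quad T\cap K\le O_2(H)\qquad\text{for each }K\unlhd H.
\end{equation}
We say that $H$ satisfies (E) if it is $2$-minimal, $C_H(O_2(H))\le O_2(H)$, and $H$ has a quotient isomorphic to $SL_2(2^n)$ for some $n\ge1$. In that case $H/O_2(H)$ modulo its Frattini subgroup is $SL_2(2^n)$.

\begin{theorem}[Baumann, Niles \cite{Ba2,Ni}; see \cite{St1}]\label{BN}
Let $H$ satisfy \textup{(E)}. If no nontrivial characteristic subgroup of a Sylow $2$-subgroup is normal in $H$, then $O_2(H)$ contains exactly one noncentral chief factor of $H$.
\end{theorem}

\begin{theorem}[Glauberman--Niles {\cite[Theorem A]{GN}}; see also \cite{G2}]\label{GN}
A $2$-group $B$ of class at least $3$ has nontrivial characteristic subgroups $S_1\le Z(B)$ and $S_2$ such that $S_1\le Z(H)$ or $S_2\unlhd H$ whenever $H$ satisfies \textup{(E)} and $B\in Syl_2(H)$.
\end{theorem}

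Let $Y$ be a faithful $\mathbb F_2G$-module. An elementary abelian $2$-subgroup $A\ne1$ of $G$ is an \emph{offender} if $|Y:C_Y(A)|\le|A|$. It is a \emph{best offender} if $|A_1||C_Y(A_1)|\le|A||C_Y(A)|$ for all $A_1\le A$. In the next three statements $O_2(G)=1$, $T\in Syl_2(G)$, and $J\neq 1$ is the subgroup generated by the best offenders.

\begin{theorem}[{\cite[Theorems 1 and 2]{MS}}]\label{FF}
The group $O^2(J)$ is the product of a normal $3$-subgroup and its components. Each simple quotient of a component is an alternating group or the derived group of a group of Lie type in characteristic $2$.
\end{theorem}

\begin{theorem}[\cite{BHS}; see also {\cite[Appendix C]{MSS}}]\label{min}
Let $G$ be $2$-minimal. Then $J=G_1\times\cdots\times G_r$, the group $T$ permutes the $G_i$ transitively, $Y=C_Y(J)\prod_i[Y,G_i]$, and $[Y,G_i,G_j]=1$ for $i\ne j$. One of the following holds.
\begin{enumerate}[label=(\alph*)]
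\item $G_i\cong SL_2(2^n)$, the module $[Y,G_i]/C_{[Y,G_i]}(G_i)$ is natural, and the offenders in $G_i$ are its Sylow $2$-subgroups.
\item $G_i\cong\Sym(2^n+1)$, the module $[Y,G_i]$ is natural, and the offenders in $G_i$ are the subgroups generated by commuting transpositions.
\end{enumerate}
Every offender $A$ satisfies $|A|=|Y:C_Y(A)|$ and is a direct product of offenders lying in the $G_i$.
\end{theorem}

\begin{lemma}\label{gener}
If $G=JT$, then $T\cap O^2(G)$ is generated by the subgroups $T\cap O^2(M)$ with $T\le M<G$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
We have $O^2(G)=O^2(J)$. By Theorem \ref{FF}, it suffices to show that $P=T\cap K$ lies in the group so generated, for each component $K$ of $J$. We may assume $G=\gen{K^T}T$. Note that $|Z(K)|$ is odd. Put $T_1=N_T(K)$. If $P\le M_1<K$ and $M_1$ is $T_1$-invariant, then $\gen{M_1,T}<G$. So it is enough to generate $P$ by the groups $P\cap O^2(M_1)$ for such $M_1$.

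Suppose that $K/Z(K)$ is of Lie type, including $Sp_4(2)'\cong\mathrm{Alt}(6)$. We use the parabolic subgroups of $K$ containing $P$ \cite[Sections 2.6 and 3.1]{GLS}. By the theorems of Alperin and Borel--Tits, $P$ is generated by the groups $P\cap O^2(M_1)$, where $M_1$ is $N_K(P)$ or a minimal parabolic subgroup; in rank one $N_K(P)$ suffices. Each of these lies in a proper $T_1$-invariant parabolic subgroup, unless the rank is at least two and $T_1$ is transitive on the minimal parabolic subgroups. In that case every proper $T_1$-invariant overgroup of $P$ in $K$ lies in $N_K(P)$. Then $N_G(T\cap\gen{K^T})$ is the unique maximal subgroup of $G$ containing $T$, and Theorem \ref{min} excludes this $K$.

Now let $K/Z(K)\cong\mathrm{Alt}(n)$ with $n\neq6$, and work modulo $Z(K)$. The group $T_1$ acts through a Sylow $2$-subgroup $P^*$ of $\Sym(n)$. If $n$ is odd, take $M_1=\mathrm{Alt}(n-1)=O^2(M_1)$. If $n\ge8$ is even, then $P^*$ preserves a partition into pairs, and a coarser partition into blocks of size four and at most one pair. Let $M_1,M_2$ be the stabilizers of these partitions. Then $P\cap O^2(M_1)$ has index $2$ in $P$. A double transposition interchanging the two pairs in a block lies in $P\cap O^2(M_2)$ but not in $O^2(M_1)$. This completes the proof.
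\end{proof}

For fusion systems we follow \cite{AKO}. Recall that $\hyp(\F)$ is generated by the groups $[P,\alpha]$ with $\alpha\in\Aut_\F(P)$ of odd order, and that $\hyp(\F_S(G))=S\cap O^2(G)$. We use Alperin's fusion theorem and the extension axiom freely. For each $U\le S$, some morphism $N_S(U)\to S$ maps $U$ to a fully normalized subgroup. If $C$ is fully normalized and centric, then $N_\F(C)$ has a \emph{model}. This is a group $M$ with $N_S(C)\in Syl_2(M)$, $C\unlhd M$ and $C_M(C)\le C$, whose fusion system is $N_\F(C)$.

\section{Main Results}

We begin with three lemmas about an arbitrary $2$-group $P$. Put $W=\Omega Z(P)$.

\begin{definition}
Let $1\ne z\in W$. An involution $t\in P\setminus W$ is \textbf{$z$-special} if, with $X=\gen tW$,
\begin{enumerate}[label=(S\arabic*)]
\item $[t,N_P(X)]=\gen z$,
\item $z\notin\Phi(C_P(t))$,
\item $\Omega Z(C_P(t))=X$.
\end{enumerate}
Let $\T_z$ be the set of $z$-special involutions, and put $\Delta_z=\gen{\T_z}W$.
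\end{definition}

The set $\T_z$ is a union of cosets of $W$ and is normal in $P$.

\begin{lemma}\label{commute}
\begin{enumerate}[label=(\alph*)]
\item Commuting members of $\T_z$ lie in the same coset of $W$.
\item If $t\in\T_z$ and $t'\in\T_{z'}$ do not commute, then $z=z'$ and $Z(\gen{t,t'})=\gen z$.
\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof}]
(a) Choose a counterexample $t,t'$ with $I=C_P(t)\cap C_P(t')$ as large as possible. The group $K=N_P(I)$ acts on the set $\Gamma$ of cosets $sW$ with $s\in\T_z\cap Z(I)$, and $|\Gamma|\ge2$. Let $sW\ne s'W$ lie in $\Gamma$. By maximality $C_P(s)\cap C_P(s')=I$. By (S3) we have $I<C_P(s)$, and so $I<C_K(s)$. If $c\in C_K(s)$ fixes $s'W$, then $[s',c]\in\gen z\cap\Phi(C_P(s))=1$, so $c\in I$. Thus $sW$ is the only fixed point of $C_K(s)$ on $\Gamma$.

In particular, $K$ induces a nontrivial $2$-group on $\Gamma$. A nontrivial central element of that group preserves the fixed point set of each $C_K(s)$. It therefore fixes every point of $\Gamma$, which is absurd.

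(b) Let $u$ be the central involution of the dihedral group $\gen{t,t'}$. Then $tu$ is conjugate to $t$ and commutes with it. So $u\in W$ by (a), and $u=z$ by (S1). Similarly $u=z'$.
\end{proof}

\begin{lemma}\label{dihedral}
Assume that $\T_z$ contains more than one coset of $W$.
\begin{enumerate}[label=(\alph*)]
\item There is an element $\rho$ with $\rho^2=z$ such that, whenever $s,s'\in\T_z$ and $sW\ne s'W$, the elements of order $4$ in $\gen{ss'}$ lie in $\rho W$. Every member of $\T_z$ inverts $\rho$.
\item $\Delta_z=DW$ for a nonabelian dihedral group $D$ with $D\cap W=\gen z$. The set $\T_z$ consists of the noncentral involutions of $\Delta_z$.
\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof}]
(a) By Lemma \ref{commute}, the group $\gen{ss'}$ contains an element $\rho(s,s')$ with square $z$. The element $s^*=s\rho(s,s')$ lies in $\T_z$, and $[s,s^*]=z$. Suppose that $s_1,s_2\in\T_z$ both satisfy $[s,s_i]=z$. Then $s_1s_2\in C_P(s)$. If $s_1W\ne s_2W$, then $z\in\Phi(\gen{s_1s_2})$, against (S2). Hence $s^*W$, and with it $\rho(s,s')W$, depends only on $sW$. By symmetry it depends only on $s'W$, so it is constant. This proves (a).

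(b) Choose $t,t'\in\T_z$ with $D=\gen{t,t'}$ as large as possible, and put $r=tt'$. All noncentral involutions of $DW$ lie in $\T_z$. Suppose $\T_z\nsubseteq DW$. The group $DW$ is subnormal in $P$ and is generated by members of the normal set $\T_z$. So it is normalized by some $s\in\T_z\setminus DW$. Write $t^s\in tr^jW$.

If $j$ is odd, then $(ts)^2$ has the same order as $r$, contrary to the choice of $D$. If $j$ is even, put $t_1=tr^{j/2}$. Then $c=st_1$ normalizes $\gen tW$, so $c^2$ centralizes $t$ by (S1). By (a), the group $\gen c$ contains an element of $\rho W$, and this element does not centralize $t$. So $c$ has order $4$ and $c\in\rho W\subseteq DW$. Then $s\in DW$, a contradiction.
\end{proof}

Thus either $\Delta_z$ is nonabelian and is described by Lemma \ref{dihedral}, or $\T_z$ consists of at most one coset.

\begin{lemma}\label{inv}
\begin{enumerate}[label=(\alph*)]
\item Let $\Delta_z$ be nonabelian. Every involution of $P$ either inverts $\rho$ or centralizes $\Delta_z$. Hence $|A:C_A(\Delta_z)|\le2$ for each elementary abelian $A\le P$.
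\item The elements $z$ for which $\Delta_z$ is nonabelian are linearly independent in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof}]
(a) Let $a$ be an involution. If $a$ moves a coset $sW\subseteq\T_z$, then $a$ inverts $ss^a$, and hence $\rho$. Otherwise $s^a\in s\gen z$ for all $s\in\T_z$, and so $\rho^a=\rho^{\pm1}$. If $\rho^a=\rho$ and $s^a=sz$ for some $s$, then $a\rho$ centralizes $s$ and has square $z$. This contradicts (S2).

(b) Let $t\in\T_z$. If $z'\ne z$ and $\Delta_{z'}$ is nonabelian, then $z'\in\Phi(\Delta_{z'})\le\Phi(C_P(t))$ by Lemma \ref{commute}(b). But $z\notin\Phi(C_P(t))$.
\end{proof}

We can now define the two characteristic subgroups.

\begin{definition}\label{pair}
Let $S\ne1$ be a $2$-group, and form $W$, $\T_z$ and $\Delta_z$ in $P=B(S)$.

\emph{Case I. Some $\Delta_z$ is nonabelian.} Fix an $\Aut(B(S))$-orbit $\Orb$ of such elements $z$. Put
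$$\Delta=\prod_{z\in\Orb}\Delta_z,\qquad W_1=\Bigl\langle\prod_{z\in\Orb}z\Bigr\rangle .$$
If $\Phi(C_S(\Delta))\ne1$ (Case Ia), put $W_2=\Phi(C_S(\Delta))$. Otherwise (Case Ib), put $W_2=B(S)$.

\emph{Case II. All $\Delta_z$ are abelian, and $B(S)$ has class at least $3$.} Take $S_1,S_2$ from Theorem \ref{GN} for $B(S)$. Put $W_1=S_1\cap\Omega Z(S)$ and $W_2=S_2$.

\emph{Case III. All $\Delta_z$ are abelian, and $B(S)$ has class at most $2$.} Put $W_1=\Omega Z(S)$ and $W_2=\prod_z\Delta_z$.
\end{definition}

In Case I we have $C_S(\Delta)\le C_S(W)=B(S)$, and $W_1\neq1$ by Lemma \ref{inv}(b). So in all cases $W_1$ and $W_2$ are nontrivial and characteristic in $S$, $W_1\le\Omega Z(S)$, and $W_2$ is characteristic in $B(S)$.

Let $\F$ be a saturated fusion system on $S$. Outside Case Ib put $D(\F)=1$. In Case Ib, consider the groups $X=\gen tW$ with $t\in\T_z$ and $z\in\Orb$. Let $\tau_X\in\Aut_S(X)$ be the transvection which fixes $W$ pointwise and sends $t$ to $tz$. Let $\Sigma_X$ be its normal closure in $\Aut_\F(X)$. If $\Sigma_X\cong\Sym(3)$, put $V_X=[X,\Sigma_X]$. Let $D(\F)$ be generated by all the $V_X$.

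\begin{lemma}\label{Ib}
In Case Ib, the group $S$ is of dihedral type, and $D(\F)$ is a normal subgroup of $S$ which lies in $\hyp(\F)$ and is a direct product of dihedral groups.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $\Orb=\{z_1,\dots,z_k\}$ and $t_i\in\T_{z_i}$. By the preceding lemmas, $\Delta$ is a direct product of $k$ isomorphic nonabelian dihedral groups and an elementary abelian group. The group $K=C_S(\Delta)$ is elementary abelian, and $K\gen{t_1,\dots,t_k}$ is elementary abelian of order $2^k|K|$. For $A\in\A(S)$ we have $|A:A\cap K|\le2^k$ by Lemma \ref{inv}(a). Hence $K\le A$ and $|A|=2^k|K|$. It follows that $K=W\le\Delta$ and $d(\Delta)=d(S)$.

Each $V_X$ is a four-group $\gen{z,t}$ with $t\in\T_z$, and $V_X=[X,O^2(\Sigma_X)]\le\hyp(\F)$. The group $S$ permutes the $V_X$, and each $X$ contributes at most one of them. For fixed $z$, the groups $X$ form two $\Delta_z$-classes. We can choose $t,t'\in\T_z$ with $\Delta_z=\gen{t,t'}W$ such that each $V_X$ belonging to $z$ is a $\gen{t,t'}$-conjugate of $\gen{z,t}$ or $\gen{z,t'}$. These $V_X$, if there are any, generate a dihedral subgroup of index at most $2$ in $\gen{t,t'}$. The subgroups obtained for different $z$ generate their direct product, by Lemmas \ref{commute}(b) and \ref{inv}(b).
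\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{fusion}}]
Put
$$N=\hyp(C_\F(W_1))\hyp(N_\F(W_2))D(\F).$$
Then $N\unlhd S$ and $N\le\hyp(\F)$. Assume that $N\ne\hyp(\F)$.

Call a morphism $\varphi:P\to S$ of $\F$ \emph{good} if there is $s\in S$ with $\varphi(u)\in u^sN$ for all $u\in P$, and \emph{bad} otherwise. Good morphisms are closed under composition, restriction and inversion. An automorphism $\alpha$ of $P$ of odd order is good exactly when $[P,\alpha]\le N$. Call a saturated subsystem good if all its morphisms are good. By Alperin's theorem, this means that its hyperfocal subgroup lies in $N$. Thus $C_\F(W_1)$ and $N_\F(W_2)$ are good, while $\F$ is bad.

We apply the same words to a subgroup $L$ of a model, provided that $T=L\cap S$ is a Sylow $2$-subgroup of $L$. So $L$ is good if and only if $T\cap O^2(L)\le N$. Equivalently, the natural map $T\to S/N$ extends to a homomorphism on $L$.

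\step{1}{Let $L$ and $T$ be as above, and let $K\unlhd L$. If $KT$ and $N_L(T\cap K)$ are good, then $L$ is good.}

Let $\mu$ and $\nu$ be the extensions to these two groups. A homomorphism into a $2$-group is determined by its restriction to a Sylow $2$-subgroup. So $\mu$ and $\nu$ agree on $N_K(T\cap K)$, and $\mu(k^n)=\mu(k)^{\nu(n)}$ for $k\in K$ and $n\in N_L(T\cap K)$. By the Frattini argument, $kn\mapsto\mu(k)\nu(n)$ defines the required extension to $L$.

\medskip
By Alperin's theorem, $N_\F(C)$ is bad for some fully normalized centric subgroup $C$. Let $m_0$ be the largest value of $m(N_S(C))$ for such $C$.

\step{2}{\textup{(a)} If $U\le S$ has a bad automorphism, then $m(N_S(U))\le m_0$.

\noindent\textup{(b)} Let $M$ be a model whose Sylow subgroup $T$ satisfies $m(T)=m_0$, and put $B=B(T)$. Then $N_M(B)$ is good. If $B\ne B(S)$, then $N_M(U)$ is good for each characteristic subgroup $U$ of $B$ containing $\Omega Z(B)$.

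\noindent\textup{(c)} Every morphism defined on a subgroup $P$ with $m(P)\ge m_0$ is good.}

Alperin's theorem gives (c) when $m(P)>m_0$. So if $m(N_S(U))>m_0$, there is a good morphism $\psi:N_S(U)\to S$ with $U^*=\psi(U)$ fully normalized. Applying this to centric subgroups, we obtain the following.
\begin{itemize}
\item[$(*)$] If $C$ is centric and $m(N_S(C))>m_0$, then every automorphism in $\F$ of a subgroup of $N_S(C)$ which contains $C$ and leaves it invariant is good.
\end{itemize}
For $U$ and $U^*$ as above, $(*)$ applies to $C=U^*C_S(U^*)$. Every automorphism of $U^*$ in $\F$ extends to $C$, so (a) follows.

If $B=B(S)$, then $N_M(B)$ normalizes $W_2$ and is good. Let $B\ne B(S)$, and let $U$ be as in (b); this includes $U=B$. By Lemma \ref{order} we have $m(N_S(U))>m_0$. It suffices to prove that $N_\F(U^*)$ is good. As $\psi(T)$ is centric, $W_1\le\Omega Z(\psi(T))\le U^*$.

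Suppose that $N_\F(U^*)$ is bad. Choose $P\ge U^*$ of largest order such that $P$ is fully normalized in this system and its automorphism group $\Gamma$ there contains a bad element. Put $C_0=C_S(U^*)$. By $(*)$ we have $C_0\nleq P$, so $PN_{C_0}(P)>P$. The normal subgroup $C_\Gamma(U^*)$ centralizes $W_1$, so its elements are good. Its Sylow $2$-subgroup is induced by $N_{C_0}(P)$. Elements of $\Gamma$ normalizing this Sylow subgroup extend to $PN_{C_0}(P)$, so they are good by the choice of $P$. The Frattini argument gives a contradiction, proving (b).

For (c), decompose the morphism into restrictions of automorphisms of fully normalized centric subgroups $C$ containing copies of $P$. If $N_\F(C)$ were bad, then $m(C)=m(N_S(C))=m_0$. So $B(N_S(C))=B(C)$ would be normal in the model, contrary to (b).

\medskip
Fix a bad model $M$ with Sylow subgroup $T$ and $m(T)=m_0$. Let $L$ be a minimal bad subgroup with $T\le L\le M$. From now on put
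$$B=B(T),\quad W=\Omega Z(B),\quad Q=O_2(L),\quad Y=\Omega Z(Q),\quad\overline L=L/C_L(Y).$$
Then $C_L(Q)\le Q$ and $W_1\le\Omega Z(T)\le W\cap Y$.

\step{3}{We have $C_T(Y)=Q$, $O_2(\overline L)=1$, $J(T)\nleq Q$ and $L=\gen{J(T)^L}T$. Moreover $[Q,O^2(L)]\nleq N$, and both $L$ and $\overline L$ are $2$-minimal.}

By (1), each $K\unlhd L$ satisfies $KT=L$ or $T\cap K\le Q$. The group $C_L(Y)T$ centralizes $W_1$, so it is proper in $L$. Taking $K=C_L(Y)$, and then the preimage of $O_2(\overline L)$, gives the first two claims. If $J(T)\le Q$, then $W\unlhd L$. Then $L$ is good by (1) with $K=C_L(W)$, since $KT$ centralizes $W_1$ and $T\cap K=B$. So $J(T)\nleq Q$, and $L=\gen{J(T)^L}T$.

The nontrivial images in $\overline L$ of members of $\A(T)$ are best offenders on $Y$. Hence Lemma \ref{gener} applies to $\overline L$. Put $K=O^2(L)$ and $T_0=T\cap K$. All proper subgroups of $L$ containing $T$ are good, so the lemma gives $T_0=(T_0\cap N)(Q\cap K)$. Modulo $[Q,K]$, the group $Q\cap K$ is central in $K$. Since $K$ has no nontrivial $2$-quotient, transfer gives $Q\cap K\le T_0'[Q,K]$. Thus $T_0=(T_0\cap N)[Q,K]$. As $L$ is bad, $[Q,K]\nleq N$.

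We record a consequence.
\begin{itemize}
\item[$(**)$] $L$ is not generated by $T$ together with subgroups $H$ satisfying $H=O^2(H)(H\cap T)$ and $[Q,O^2(H)]\le N$.
\end{itemize}
Otherwise $L$ would normalize $Q\cap N$ and act on $Q/(Q\cap N)$ as $T$ does, giving $[Q,K]\le N$. In particular, $L$ is not generated by its proper subgroups containing $T$. So $L$ is $2$-minimal. As $C_L(Y)T<L$, so is $\overline L$.

\step{4}{There are a subgroup $H\le L$ satisfying \textup{(E)}, with $B\in Syl_2(H)$, and an elementary abelian subgroup $X\unlhd H$ with the following properties. Here $E=O_2(H)$ and $V=[X,O^2(H)]$.

\noindent\textup{(a)} $H/C_H(X)\cong SL_2(q)$, $C_B(X)=E$, and $V/C_V(H)$ is a natural module.

\noindent\textup{(b)} $X=WV$, $|X:W|=q$ and $[X,B]\le W$.

\noindent\textup{(c)} Some $A\in\A(B)$ satisfies $B=AE$ and $X(A\cap E)\in\A(B)$.

\noindent\textup{(d)} $[E,O^2(H)]\nleq N$. In particular, $H$ is bad.}

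Apply Theorem \ref{min} to $\overline L$. Let $U_1,\dots,U_s$ be the minimal offenders in $\overline T$, with $U_1\le G_1$. They have a common order $q$, are permuted transitively by $T$, and generate their direct product $U$. In case (a) of that theorem put $\Lambda=G_1$. In case (b), let $\Lambda$ be the symmetric group on the two points moved by $U_1$ and the point fixed by $\overline T\cap G_1$. Then
$$\Lambda\cong SL_2(q),\qquad U_1\in Syl_2(\Lambda),\qquad\gen{\Lambda,\overline T}=\overline L,\qquad|Y:C_Y(\Lambda)|=q^2 .$$
For $j\ne1$, the group $U_j$ centralizes $\Lambda$ and $[Y,\Lambda]$. Also $[Y,U]\le C_Y(U)$.

An element of $\overline T$ centralizing $C_Y(U)$ normalizes each $G_i$. It acts linearly on the natural module in case (a), and it centralizes each transposition of $U$ in case (b). So it acts on $J=\prod_iG_i$ as an element of $U$. As $C_{\overline T}(J)\le O_2(\overline L)=1$, we get $C_{\overline T}(C_Y(U))=U$.

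Let $A\in\A(T)$. Then $\overline A$ is a product of some of the $U_j$. Every such product $U^*$ satisfies $|U^*||C_Y(U^*)|=|Y|$. Comparing orders, we find that $Y(A\cap Q)\in\A(T)$. Likewise $A_jC_Y(U_j)\in\A(T)$ if $U_j\le\overline A$ and $A_j$ is its preimage in $A$. Hence $\overline{J(T)}=U$. Since $B$ centralizes $C_Y(U)=W\cap Y$, also $\overline B=U$.

Put $Z=WY$ and $L_1=\gen{J(T)^L}$, so that $O^2(L)\le L_1$. For all $A\in\A(T)$ we have
$$Z\le\Omega Z(J(Q))\le Y(A\cap Q).$$
So $L_1$ centralizes $\Omega Z(J(Q))/Y$, and $Z\unlhd L$. Thus $Q_0=Q\cap B=C_T(Z)$ is normal in $L$. As $[Q,J(T)]\le Q_0$, the group $L_1$ centralizes $Q/Q_0$. Elements of odd order in $C_L(Y)$ centralize $Z/Y$, and hence $Z$. So in $\widetilde L=L/C_L(Z)$ the image of $C_L(Y)$ is $\widetilde Q$.

Choose $A\in\A(T)$ with $\overline A=U_1$, and choose $g\in L$ such that $H_0=\gen{A,A^g}$ maps onto $\Lambda$. From $Z=Y(Z\cap A)$ we get $|Z:C_Z(A)|=q$. So $|Z:C_Z(H_0)|\le q^2$, and $Z=YC_Z(H_0)$. Therefore $\widetilde H_0\cong\Lambda$. As $H_0\le L_1$, we have $O^2(\widetilde H_0)=O^2(\widetilde Q\widetilde H_0)$, and this group is normalized by $\widetilde B$. The group $\widetilde H=O^2(\widetilde H_0)\widetilde B$ has Sylow $2$-subgroup $\widetilde B\cong U$. It maps isomorphically onto $\Lambda\times U_2\times\cdots\times U_s$, and its preimage in $L$ has Sylow $2$-subgroup $B$.

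Let $H$ be a minimal subgroup of this preimage which contains $B$ and maps onto $\widetilde H$. Put $X=W[Y,\Lambda]$. Then $H$ normalizes $X$, and $V=[Y,\Lambda]$. A proper subgroup of $H$ containing $B$ maps into the normalizer of $\widetilde B$, so $H$ is $2$-minimal. Now (a), (b) and (c) follow from the properties of $\Lambda$, using \eqref{frat} for $C_B(X)=E$. An element of odd order in $H$ which centralizes $Q_0\le E$ centralizes $Q$, and so is trivial. Hence $H$ satisfies (E).

Finally, $\gen{H,T}$ maps onto $\overline L$, so it equals $L$ by $2$-minimality. By $(**)$ we have $[Q,O^2(H)]\nleq N$. Since
$$[Q,O^2(H)]=[Q,O^2(H),O^2(H)]\le[Q_0,O^2(H)],$$
this gives (d).

\step{5}{We have $[E,O^2(H)]=V$. If $B=B(S)$, then we are not in Case II.}

It suffices for the first claim to show that $O^2(H)$ centralizes $E/X$. Assume first that $B\ne B(S)$. Let $U$ be the largest characteristic subgroup of $B$ which is normal in $H$. If $O^2(H)$ does not centralize $U$, then $C_B(U)\unlhd H$ by \eqref{frat}. Then $W\le C_B(U)\le U$, and $H$ is good by (2b), a contradiction. So $O^2(H)$ centralizes $U$. The group $H/U$ now satisfies the hypotheses of Theorem \ref{BN}. Hence $E$ contains just one noncentral chief factor of $H$, and it lies in $X$.

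Now let $B=B(S)$. In Case II, Theorem \ref{GN} shows that $H$ centralizes $W_1$ or normalizes $W_2$. This is impossible because $H$ is bad. In Case III, take $a\in A\setminus E$ with $A$ as in (4c). As $B$ has class at most $2$ and $a^2=1$, we have $[E,a]\le W\le X$. The claim follows from \eqref{frat}.

In Case I, the bad group $H$ does not centralize $W_1$. So it does not centralize some $z\in\Orb$. We claim that $X$ does not centralize $\Delta_z$. Suppose that it does, so that $\Delta_z\le E$. By \eqref{frat} we have $H=\gen{A^H}B$. So some conjugate $A_1$ of $A$ contains an element $a$ with $z^a\ne z$. Both $\Delta_z$ and $\Delta_z^a$ lie in $E\le B\cap B^a$. If $t\in\T_z$ and $t'\in\T_z^a$ did not commute, the argument of Lemma \ref{commute}(b), applied in $B$ and in $B^a$, would show that the central involution of $\gen{t,t'}$ equals both $z$ and $z^a$. Hence $[\Delta_z,\Delta_z^a]=1$.

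The group $A^*=X(A_1\cap E)$ lies in $\A(B)$. As $X$ centralizes $\Delta_z\Delta_z^a$ and $a$ centralizes $A_1$, we have $C_{A^*}(\Delta_z)=C_{A^*}(\Delta_z^a)$. This subgroup has index at most $2$ in $A^*$, by Lemma \ref{inv}(a). For $t\in\T_z$, the group $\gen{t,t^a}C_{A^*}(\Delta_z)$ is then elementary abelian of order at least $2d(B)$. This contradiction proves the claim.

So there are $v\in X$ and $t\in\T_z$ with $[t,v]\ne1$; in particular $t\notin E$. By Lemma \ref{inv}(a), the element $v$ inverts $\rho$. Since $[\Delta_z,v]\le W$, it fixes each coset in $\T_z$ and centralizes $\Delta_z'$. So the dihedral group in Lemma \ref{dihedral} has order $8$, and $\T_z=tW\cup t\rho W$. By (S1), $t^v=tz$, and so $v$ centralizes $t\rho$. As $E$ centralizes $v$, it fixes both cosets. Thus $[E,t]\le\gen z\le X$, and \eqref{frat} finishes this case.

\step{6}{We have $q=2$ and $|V|=4$. Some $x\in H$ of order $3$ satisfies $[E,x]=V\nleq N$. Moreover $B(N_S(X))=B$, $C_S(X)=E$ and $\Omega Z(E)=X$. Write $[V,B]=\gen z$ and $V=\gen{z,t}$. Then $t$ is $z$-special in $P=C_S(W)$, and $\Omega Z(P)=W$.}

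By (4d) and (5) we have $V\nleq N$. Suppose $q>2$. Some $h\in N_H(B)$ of odd order has no nontrivial fixed point on $V/C_V(H)$. By (2b), $[V,h]\le N$. So $V=(V\cap N)C_V(H)$, and $[V,B]\le N$. The map $V\to V/[V,B]$ given by summing over a transversal of $B$ in $H$ is $H$-invariant, so it vanishes on $V=[V,H]$. On $C_V(H)$ it is the natural map, since $|H:B|$ is odd. Hence $C_V(H)\le[V,B]\le N$, and $V\le N$, a contradiction.

So $q=2$ and $|V|=4$. A $3$-element $x$ of $H$ acting nontrivially on $V$ has order $3$, since $x^3$ centralizes $V$ and $E/V$. Then
$$E=V\times R,\qquad X=V\times X_0,\qquad W=\gen z\times X_0,$$
where $R=C_E(x)$ and $X_0=C_X(x)$. With $A$ as in (4c), we have $\Omega Z(E)\le X(A\cap E)$. Also $A\cap Z(E)$ is central in $AE=B$. Hence $\Omega Z(E)=X$.

The automorphism of $X$ induced by $x$ is bad. By (2a) and Lemma \ref{order}, $B(N_S(X))=B$. So $N_P(X)=B$ and $C_P(t)=C_S(X)=E$. It follows that $\Omega Z(P)=W$. As $\Phi(E)\le R$, conditions (S1)--(S3) hold.

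\step{7}{Let $\tau$ be the transvection which $B$ induces on $X$. Its normal closure in $\Aut_\F(X)$ is $\gen{\tau,x}\cong\Sym(3)$. The group $N_S(X)$ normalizes $V$ and $X_0$, and $z\notin\Phi(N_S(X)\cap C_S(V))$.}

Take $\psi:N_S(X)\to S$ with $\psi(X)$ fully normalized. It is good by (2c), so $\psi(X)$ has a bad automorphism. By (2a), $B(N_S(\psi(X)))=\psi(B)$, and hence $C_S(\psi(X))=\psi(E)$. The assertions can be pulled back along $\psi$. So in this step we may assume that $X$ is fully normalized.

Then $E$ is centric and fully normalized, with $N_S(E)=N_S(X)$. Let $M_1$ be a model of $N_\F(E)$. It induces $\Aut_\F(X)$ on $X$. The image of $J(N_S(X))=J(B)$ in $\Aut_\F(X)$ is $\gen\tau$. By Sylow's theorem and the weak closure of the Thompson subgroup, $\tau$ is the only conjugate of $\tau$ in $\Aut_S(X)$. So two distinct conjugates of $\tau$ never generate a $2$-group. As they are transvections, each of them moves the centre of the other.

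The three conjugates in $\gen{\tau,x}$ have the three involutions of $V$ as centres. A fourth conjugate would move all three, whereas it fixes a hyperplane of $X$. Hence $\gen{\tau,x}\unlhd\Aut_\F(X)$, and $M_1$ normalizes $V$ and $X_0$.

The elements of $\Aut_\F(E)$ acting trivially on both $E/V$ and $X$ form a normal $2$-subgroup. They are therefore induced by $C_S(X)=E$, and they are trivial because $E'\cap V=1$. Any conjugate of $x$ in $\Aut_\F(E)$ is trivial on $E/V$ and agrees with $x^{\pm1}$ on $X$. So $\gen x\unlhd\Aut_\F(E)$.

Put $N_1=N_S(X)\cap C_S(V)$, and let $y\in M_1$ of order $3$ induce $x$. The automorphisms of $E$ induced by $N_1$ commute with $x$, so $[N_1,y]\le C_{M_1}(E)\le E\le N_1$. Coprime action gives $[N_1,y]=V$ and $N_1=V\times C_{N_1}(y)$. Thus $z\notin\Phi(N_1)$.

\step{8}{We have $P=B(S)$. If the subgroup $\Delta_z$ of $P$ is abelian, then $B=B(S)$.}

Let $\Delta_z$ be abelian. Then $\Delta_z=X\unlhd P$, and so $P=B$. By Lemma \ref{commute}(b), the group $U=\gen{X^{N_S(B)}}$ centralizes $t$. So $V\le U\le E$, and $x$ induces a bad automorphism of $U$. By (2a) we have $m(N_S(B))\le m_0$. Lemma \ref{order} gives $B=B(S)$.

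Now let $\Delta_z=DW$ be nonabelian, with $D=\gen{t,t'}$ and $r=tt'$. Put $d=d(B)$. For $A\in\A(P)$, the elementary abelian subgroup $\gen tC_A(\Delta_z)$ of $E$ has order at least $|A|$. So $d(P)=d$, and $\A(B)\subseteq\A(P)$. It follows that $\Omega Z(J(P))=W$ and $B(P)=P$. We shall prove that every elementary abelian subgroup $A\le N_S(P)$ with $|A|\ge d$ centralizes $W$. Then $J(N_S(P))=J(P)$ and $B(N_S(P))=P$, so $P=B(S)$ by Lemma \ref{order}.

\emph{Assume first that $A$ fixes $z$.} Then $A$ normalizes $\Delta_z$. If $A\le N_S(X)$, then $A\in\A(N_S(X))$ and $W\le A$. So let $A\nleq N_S(X)$. We find $\rho$ as in Lemma \ref{dihedral} and a subgroup $A_1$ of index at most $2$ in $A$ which normalizes $X$ and centralizes $\rho$.

If $|D|=8$, take $A_1=N_A(X)$ and $\rho=tt^a$ with $a\in A\setminus A_1$. By (7), each $b\in A_1$ sends $t$ to $tz^\epsilon$ for some $\epsilon$. It then sends $t^a$ to $t^az^\epsilon$, and so centralizes $\rho$.

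If $|D|\ge16$, take $\rho$ of order $4$ in the cyclic group $\Delta_z'=\gen{r^2}$, and put $A_1=C_A(\rho)$. Let $b\in A_1$ and write $t^b\in tr^jW$. The element $b$ inverts $tt^b$. If $j$ were odd, then $b$ would invert $r^{2j}$, and hence $\rho$. So $j$ is even and $b\in N_S(X)D$. By (7), $[W,b]\le X_0$. If $t^b\notin tW$, then $b$ inverts $\rho w$ for some $w\in W$, by Lemma \ref{dihedral}(a). This gives $[w,b]=z$, which is impossible. So $b$ normalizes $X$.

In both cases each $b\in A_1$ satisfies $t^b\in t\gen z$. If $t^b=tz$, then $b\rho$ lies in $N_S(X)\cap C_S(V)$ and has square $z$, against (7). So $A_1$ centralizes $t$. As $A\nleq N_S(X)$, we have $A\cap tW=\emptyset$. Thus $\gen tA_1$ has order at least $d$, so it lies in $\A(N_S(X))$ and contains $W$. Using $A\cap tW=\emptyset$ again, we get $W\le A_1$. Hence $A$ centralizes $W$.

\emph{Assume now that the $A$-orbit $\{z_1,\dots,z_n\}$ of $z$ has length $n\ge2$.} The $z_i$ are independent by Lemma \ref{inv}(b), so $|A\cap\gen{z_1,\dots,z_n}|\le2$. The elementary abelian group
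$$A^*=C_A(z)\gen{z_1,\dots,z_n}$$
therefore has order at least $2^{n-1}|A|/n\ge d$. It fixes $z$, so $A^*\in\A(P)$ by the first part. Choose $a\in A$ with $z^a\ne z$. Since $a$ centralizes $C_A(z)$ and the $z_i$ are central in $P$, we have $C_{A^*}(\Delta_z)=C_{A^*}(\Delta_z^a)$. By Lemmas \ref{commute}(b) and \ref{inv}(a), the group $\gen{t,t^a}C_{A^*}(\Delta_z)$ is elementary abelian of order at least $2d$. This contradiction completes the step.

\step{9}{Final contradiction.}

By (8), the group $W$ and the sets $\T_z$ are those of Definition \ref{pair}. Recall that $x$ induces a bad automorphism of $E=C_P(t)$, and that it centralizes $R\ge\Phi(E)$.

In Cases II and III the group $\Delta_z$ is abelian, so $B=B(S)$ by (8). Case II is then excluded by (5). In Case III, Lemma \ref{commute}(b) gives $V\le W_2\le E$. So $x$ normalizes $W_2$ and is good.

In Case I, suppose first that $z\notin\Orb$. For each $z'\in\Orb$ we have $\Delta_{z'}\le E$, and so $z'\in\Phi(E)$. Then $x$ centralizes $W_1$ and is good. So $z\in\Orb$. In Case Ia we have $W_2=\Phi(C_S(\Delta))\le\Phi(E)$, and again $x$ is good. In Case Ib, step (7) shows that $V=V_X\le D(\F)\le N$, contrary to (6).

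Hence $N=\hyp(\F)$. Together with Lemma \ref{Ib}, this proves the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Apply Theorem \ref{fusion} to $\F=\F_S(G)$. The systems $C_\F(W_1)$ and $N_\F(W_2)$ are those of $C_G(W_1)$ and $N_G(W_2)$.
\end{proof}

\section{Applications}

\begin{proof}[\textbf{Proof of Corollaries \ref{focal} and \ref{comp}}]
For any group $H$ with $S\in Syl_2(H)$, we have $S\cap H'=S'(S\cap O^2(H))$. So Theorem \ref{main} gives $S\cap G'=S_0D$. Since $S'\le S_0$ and $D$ is generated by involutions, Corollary \ref{focal} follows. Under the hypothesis of Corollary \ref{comp}, Theorem \ref{main} reads $S\cap O^2(G)=D$.
\end{proof}

\begin{remark}
Let $M$ be a core-free nilpotent maximal subgroup of even order in $G$, and let $S\in Syl_2(M)$. Then $M$ is the normalizer of each nontrivial characteristic subgroup of $S$, and $S\in Syl_2(G)$. By Corollary \ref{comp}, a Sylow $2$-subgroup of $O^2(G)$ is a direct product of dihedral groups. This recovers the description of Sylow subgroups in Baumann's theorem on nilpotent maximal subgroups \cite{Ba1}. Corollary \ref{comp} needs only two $2$-nilpotent local subgroups, and no maximality.
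\end{remark}

We next show that neither the exception nor the second subgroup can be dropped.

\begin{proposition}\label{sharp}
\begin{enumerate}[label=(\alph*)]
\item Let $S=D_1\times\cdots\times D_k\times D_0$, where $k\ge1$, the groups $D_1,\dots,D_k$ are isomorphic nonabelian dihedral $2$-groups, and $D_0$ is elementary abelian. Then $S$ is a Sylow $2$-subgroup of a group $G$ which is not $2$-nilpotent, although $N_G(U)$ is $2$-nilpotent for every nontrivial characteristic subgroup $U$ of $S$.
\item The group $S=\mathbb Z_4\wr\mathbb Z_2$ is not of dihedral type. In $G=PSU_3(3)$, no normalizer of a nontrivial characteristic subgroup of $S$ controls $2$-transfer.
\end{enumerate}
\end{proposition}

\begin{proof}[\textbf{Proof}]
(a) Choose a prime $\ell$ such that $L=PSL_2(\ell)$ has Sylow $2$-subgroup $D_1$, and put $G=L^k\times D_0$. No nontrivial subgroup of $D_0$ is characteristic in $S$, and $\Aut(S)$ permutes $D_1,\dots,D_k$ transitively. So the projection of $U$ to each $D_i$, $i\ge1$, is a nontrivial characteristic subgroup of $D_i$. It is cyclic or equal to $D_i$, so its normalizer centralizes $Z(D_i)$. Centralizers of involutions in $L$ are dihedral. Hence $N_G(U)$ is $2$-nilpotent.

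(b) The centre of $S$ is cyclic of order $4$, so $S$ has no self-centralizing subgroup with elementary abelian centre. The group $G$ is simple. Its proper subgroups containing $S$ are $S$, $GU_2(3)$ and $(\mathbb Z_4\times\mathbb Z_4)\rtimes\Sym(3)$, and each has a subgroup of index $2$.
\end{proof}

K{\i}zmaz \cite[Question 3.6]{K} asked whether each $p$-group $S$ has one characteristic subgroup whose weak closure forces $N_G(S)$ to control $p$-transfer. When this subgroup is to depend only on $S$, the answer is negative for every prime. The proof is independent of Section 3.

\begin{proposition}
Let $S$ be semidihedral of order $16$ if $p=2$, and a Sylow $p$-subgroup of $\Sym(p^3)$ if $p$ is odd. For each $U\unlhd S$ there is a group $G$ with $S\in Syl_p(G)$ such that $U$ is weakly closed in $S$, while $N_G(S)$ does not control $p$-transfer.
\end{proposition}

\begin{proof}[\textbf{Proof}]
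In each example below, $N_G(S)=S$ and $G$ is not $p$-nilpotent. By Tate's theorem, it remains to check that $U$ is weakly closed.

Let $p=2$. If $U\le Z(S)$, take $G=GL_2(3)$. Otherwise take $G=M_{10}$. Then $U$ contains an element of order $4$, and all such elements of $S$ square to the central involution $z$. So $U^g\le S$ implies $g\in C_G(z)=S$.

Let $p$ be odd. Write $S=S_1\wr\mathbb Z_p$, where $S_1=A\rtimes\gen y$, the element $y$ has order $p$, and $A=\mathbb F_p\gen y$. Let $A^p$ denote the product of the $p$ copies of $A$. Let $K$ be the group of sign vectors of length $p$ with product $1$. The cyclic shift fixes no nontrivial element of $K$.

If $U\nleq A^p$, take $G=(A\rtimes(K\rtimes\gen y))\wr\mathbb Z_p$, with $K$ acting diagonally on $A$. The image of $U$ in $S/A^p$ contains the central element $(y,\dots,y)$, which fixes no nontrivial element of $K^p$. Since $G=K^pS$, it follows that $U^g\le S$ only for $g\in S$.

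Let $U\le A^p$, and put $A_j=A(y-1)^j$. The $S$-module $A^p$ is uniserial, so $(A_{j+1})^p\le U\le(A_j)^p$ for some $j<p$. Let $\sigma$ be the involutory automorphism of $S_1$ which inverts $y$ and acts on $A$ by $f(y)\mapsto(-1)^jf(y^{-1})$. It centralizes $A_j/A_{j+1}$. Embed $K$ in $\gen\sigma^p$, and take $G=(S_1)^p\rtimes(K\rtimes\mathbb Z_p)$. Then $U\unlhd G$.
\end{proof}

\begin{conclusion*}
The failure of the Thompson--Glauberman theorems in $\Sym(4)$ and $PSL_2(\ell)$ is, for a suitable pair of characteristic subgroups, the only kind of failure at the prime $2$. Everything that the pair misses lies in the explicit product of dihedral groups $D(\F)$.

Two questions remain. Theorem \ref{FF} enters only through Lemma \ref{gener}, and a direct proof of that lemma would remove our appeal to it. It would also be interesting to list the simple fusion systems in which the factor $D(\F)$ cannot be omitted.
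\end{conclusion*}

\end{document}
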